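# Condensation and compacton pinning in a fully nonlinear Schrödinger lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the microcanonical statistics of the toy model for cubic nonlinear Schrödinger cascades outside its Gibbs region, for every coupling $D>0$. Let $a$ and $h$ be the norm and energy densities of a chain of $N$ sites. For fixed $h>a^2/2$, and also for fixed $h<a^2/2$ when $D>1/2$, we prove that a typical state is an infinite-temperature background plus one compacton with norm of order $\sqrt N$. The compacton is an energy maximizer in the first case and a minimizer in the second, and we classify both in closed form. Condensation sets in discontinuously at $|h/a^2-1/2|=y_cN^{-1/3}$, with $y_c$ explicit. Except at a discrete set of couplings, the Hamiltonian flow keeps the compacton on the same sites for a time exponential in $\sqrt N$, with an explicit exponent. The finite-time variance cannot decay to zero before then. For equilibrium initial data, the rapidly thermalizing non-Gibbs region reported in simulations is therefore a finite-size effect. The mean excursion time nevertheless stays finite and tends to $1/(Da)$.

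## I. Introduction

Nonlinear lattices that conserve both energy and norm describe waveguide arrays, condensates in optical lattices and many other wave systems. Their standard representative is the discrete nonlinear Schrödinger (DNLS) equation [1]. Its Gibbs states fill only part of the plane of norm and energy densities, bounded by an infinite-temperature line [2].

Beyond this line, entropy favors storing the surplus energy in one peak [3]. This picture has been proved for models in which the intersite coupling is dropped [4]. In the same approximation, Gradenigo *et al.* [5] found a first-order onset in a window of width $N^{-1/3}$, of the type known for sums of stretched-exponential variables [6]. The dynamics beyond the line is very slow [7]. Arezzo and Scardicchio [8] recently proved relaxation times $e^{\Theta(\sqrt N)}$ for a Brownian motion on the uncoupled energy surface, and left the transfer to the Hamiltonian flow open. In other scalings, where the peak holds a finite fraction of the norm, concentration near solitons and long-lived breathers were established in [9,10].

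The coupling cannot be dropped in the toy model of Colliander *et al.* [11], because it has the same degree as the onsite term. Parker *et al.* [12] constructed the compactons of this model and located the energy extremizers numerically. Marzuola and Mattingly [13] proved that the minimizer has three sites at $D=2$, and studied low temperatures at fixed lattice size.

Kati *et al.* [14] then mapped the thermalization regimes by simulating $N=1000$ sites. They reported an ergodic but non-Gibbs region, followed at higher energy by a weakly nonergodic region with one- or two-site localization. They asked whether the former admits a statistical description.

The present work gives that description, with the coupling retained and both conservation laws imposed exactly. It proves the selection of one- and two-site states, and exhibits a second condensed phase built on energy minimizers. It also bounds the localization time from below for the Hamiltonian dynamics itself.

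Section II introduces the model and our two main tools. Section III derives the results for the diagnostics used in [14], and Section IV compares them with the published simulations. Section V lists open problems. Appendices A and B prove the two tools. Appendix C obtains the lower-bound exponent of [8] for the Hamiltonian DNLS chain.

## II. Toy Model & Microcanonical Formalism

The equations of motion are

$$i\dot b_\ell=|b_\ell|^2b_\ell-Db_\ell^*(b_{\ell-1}^2+b_{\ell+1}^2),\qquad b_0=b_{N+1}=0, \tag{1}$$

with $D>0$. Write $b_\ell=\sqrt{A_\ell}\,e^{i\phi_\ell}$ and $\theta_\ell=2(\phi_{\ell+1}-\phi_\ell)$. The flow conserves the norm $\sum_\ell A_\ell$ and the energy

$$H(A,\theta)=\frac14\sum_\ell A_\ell^2-\frac D2\sum_\ell A_\ell A_{\ell+1}\cos\theta_\ell . \tag{2}$$

The microcanonical probability measure is

$$d\mu=\frac1{\Omega_N}\,\delta\Big(\sum_\ell A_\ell-aN\Big)\,\delta(H-hN)\prod_\ell d^2b_\ell . \tag{3}$$

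The delta functions denote the Liouville measure on the regular part of the level set, so $\mu$ is invariant under (1). Rescaling $b$ by $\sqrt a$ and time by $1/a$ reduces everything to $a=1$, which we assume in all proofs.

The infinite-temperature line is $h=a^2/2$ [14]. We measure the distance from it by a sign $s$ and a scale $L>0$:

$$N\left(\frac h{a^2}-\frac12\right)=sL^2 . \tag{4}$$

The *upper branch* is $s=+1$ with any $D>0$. The *lower branch* is $s=-1$ with $D>1/2$. Apart from the line itself, they cover the whole non-Gibbs region of [14]. Below, $c$ and $C$ are positive constants independent of $N$, and $N$ is large.

### A. Extremal compactons

A *profile* is a sequence $u_\ell\ge0$ with $\sum u_\ell=1$, extended by zero outside the chain. Optimizing the angles gives

$$Q(u)=\max_\theta sH(u,\theta)=\frac s4\sum_\ell u_\ell^2+\frac D2\sum_\ell u_\ell u_{\ell+1}. \tag{5}$$

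The optimal phases are staggered ($\theta=\pi$) on the upper branch and in phase ($\theta=0$) on the lower one. Maximizers of $Q$ thus maximize $H$ for $s=+1$ and minimize it for $s=-1$.

For $D>1/2$, define $k\in(0,\pi/2)$ by $\cos k=1/(2D)$. Put $\nu=2\pi/k$ and $n_0=\lfloor\nu\rfloor\ge4$, and let

$$v^{(n)}_j\propto\cos\!\Big[k\Big(j-\frac n2\Big)\Big]-\cos\frac{kn}2\quad(1\le j\le n-1),\qquad E_n=\frac{2D-1}{4\left[n-\tan\frac{kn}2\cot\frac k2\right]} . \tag{6}$$

The following table defines a profile $u^*$ and two energies $\epsilon,\epsilon_*$.

| Branch | $u^*$ | $\epsilon$ | $\epsilon_*$ |
|---|---|---|---|
| upper, $D\le1$ | $(1)$ | $1/4$ | $(1+D)/8$ |
| upper, $D>1$ | $(\frac12,\frac12)$ | $(1+D)/8$ | $\dfrac{2D^2-1}{4(4D-3)}$ |
| lower | $v^{(n_0)}$ | $E_{n_0}$ | $E_{n_0+1}$ |

We call $D$ *resonant* if $D=1$ on the upper branch, or if $\nu$ is an integer on the lower branch. The latter values are $D=(1+\sqrt5)/2,\ 1,\ 0.802,\dots$

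**Proposition 1.**

(i) *The maximum of $Q$ is $\epsilon$, and $u^*$ attains it. For nonresonant $D$ the only maximizers are the translates of $u^*$. For resonant $D$ they form a continuous one-parameter family.*

(ii) *For each $\delta>0$ there is $\eta>0$, independent of $N$, such that every profile with $Q(u)\ge\epsilon-\eta$ lies within $\ell^1$ distance $\delta$ of a maximizer.*

(iii) *Let $D$ be nonresonant. Then $0<\epsilon_*<\epsilon$. Suppose a continuous path of profiles starts close enough to $u^*$ and satisfies $Q\ge\epsilon_*+\eta$ with $\eta>0$. Then $u_\ell\ge c(\eta,D)>0$ along the path, at every site in the support of $u^*$. The level $\epsilon_*$ is optimal: neighboring translates of $u^*$ are joined by a path with $Q\ge\epsilon_*$.*

In particular, for nonresonant $D>1/2$ the energy minimizer occupies exactly

$$m=\left\lfloor\frac{2\pi}{\arccos(1/2D)}\right\rfloor-1 \tag{7}$$

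sites. At $D=2$ we recover $u^*=(3,5,3)/11$ and $\epsilon=7/44$, the theorem of [13]. Equation (7) also proves the divergence of $m$ as $D\downarrow1/2$ conjectured in [12]. It gives $m>100$ below $D\approx0.50095$, in agreement with the numerical scan in [14].

### B. Large deviations of the peaks

We separate the peaks from the background at the level $K=(\ln N)^2$ and set

$$x_\ell=\frac{(A_\ell/a-K)_+}{L},\qquad M=\sum_\ell x_\ell,\qquad G=sH(x,\theta). \tag{8}$$

Thus $M$ is the rescaled norm of the peaks, and $G$ is the fraction of the energy surplus or deficit that they carry. Proposition 1 gives $G\le\epsilon M^2$.

We treat two limits together, distinguished by $\rho=\lim L^3/N$:

- At fixed $h\neq a^2/2$, $L$ is of order $\sqrt N$ and $\rho=\infty$.
- In the window $h/a^2=1/2+syN^{-1/3}$ with fixed $y>0$, $L=\sqrt y\,N^{1/3}$ and $\rho=y^{3/2}$.

Define

$$I(M,G)=M+\frac{\rho\,(1-G)^2}{2\sigma^2},\qquad \sigma^2=\frac{1+2D^2}4, \tag{9}$$

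for $M\ge0$ and $G\le\epsilon M^2$, and $I=\infty$ elsewhere. When $\rho=\infty$, the second term is zero at $G=1$ and infinite otherwise. The sublevel sets of $I$ are compact.

**Proposition 2.** *On either branch and in either limit:*

(i) $\ln\Omega_N=N(1+\ln\pi a)-L\min I+o(L)$.

(ii) *For every closed set $\mathcal C\subset\mathbb R^2$,*

$$\limsup_{N\to\infty}\frac1L\ln\mu\big[(M,G)\in\mathcal C\big]\le-\Big(\inf_{\mathcal C}I-\min I\Big).$$

(iii) *Let $f$ be a bounded Lipschitz function of $(A,\theta)$ on a fixed number of consecutive sites. Let $\langle f\rangle_0$ be its mean for independent exponential amplitudes of mean $a$ and independent uniform angles. For each $\delta>0$, the spatial average of $f$ is within $\delta$ of $\langle f\rangle_0$ with $\mu$-probability at least $1-e^{-cN}$.*

## III. Condensation & Dynamical Localization: Results

### A. Distribution of local amplitudes

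**Theorem 1.** *Fix $h$ on either branch. Then*

$$\ln\Omega_N=N(1+\ln\pi a)-\frac1a\sqrt{\frac{N\,|h-a^2/2|}{\epsilon}}+o(\sqrt N). \tag{10}$$

*For each $\delta>0$, with probability at least $1-e^{-c\sqrt N}$, there is a maximizer $u$ of $Q$ such that*

$$\|x-\epsilon^{-1/2}u\|_1\le\delta,\qquad |G-1|\le\delta . \tag{11}$$

*The empirical distribution of the amplitudes converges in probability to $p(A)=a^{-1}e^{-A/a}$.*

*Proof.* For $\rho=\infty$, the unique minimizer of $I$ is $(\epsilon^{-1/2},1)$. Proposition 2(i) gives (10), and 2(ii) shows that $(M,G)$ concentrates at this point. The profile $x/M$ has $Q(x/M)\ge G/M^2$, which is then close to $\epsilon$. Proposition 1(ii) gives (11). The last claim follows from Proposition 2(iii). ∎

A single compacton of norm $\sqrt{N|h-a^2/2|/\epsilon}$ therefore carries the whole energy surplus or deficit, to leading order. Its phases lock as well, because

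$$Q(u)-sH(u,\theta)=\frac D2\sum_\ell u_\ell u_{\ell+1}(1+s\cos\theta_\ell)$$

tends to zero for $u=x/M$. For $D>1/2$ the background is at infinite temperature on both sides of the line $h=a^2/2$, even at arbitrarily negative $h$.

### B. Onset of condensation

**Theorem 2.** *On either branch, let $h/a^2=1/2+syN^{-1/3}$ and*

$$y_c=\frac32\left[\frac{(1+2D^2)^2}{16\,\epsilon}\right]^{1/3}. \tag{12}$$

*If $0<y<y_c$, then $M\to0$ in probability. If $y>y_c$, then in probability $G\to g$ and the $\ell^1$ distance from $x$ to the set of rescaled maximizers $\sqrt{g/\epsilon}\,u$ tends to zero. Here $g\in(2/3,1)$ is the larger root of*

$$\sqrt g\,(1-g)=\frac12\left(\frac{2y_c}{3y}\right)^{3/2}. \tag{13}$$

*Proof.* A minimizer of $I$ has $G=g\in[0,1]$ and $M=\sqrt{g/\epsilon}$. Along this curve,

$$I-I(0,0)=\sqrt g\left[\epsilon^{-1/2}-\frac{\rho}{2\sigma^2}\sqrt g\,(2-g)\right].$$

The maximum of $\sqrt g\,(2-g)$ is $2(2/3)^{3/2}$, attained at $g=2/3$. Hence the origin is the unique minimizer when $\rho<(3/2)^{3/2}\sigma^2/\sqrt\epsilon$, which is $y<y_c$.

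For $y>y_c$ the minimum is interior. The stationarity condition is (13), and only its larger root is a local minimum. Propositions 2(ii) and 1(ii) finish the proof as before. ∎

The condensed fraction thus jumps from $0$ to $2/3$. The same type of variational problem governs independent variables [5,6]. The coupling enters here at leading order, through both $\sigma^2$ and $\epsilon$.

### C. Finite time averages

The variance used in [14] to test ergodicity is

$$q(T)=\frac1{Na^2}\sum_\ell\left[\frac1T\int_0^TA_\ell(t)\,dt-a\right]^2 . \tag{14}$$

A site with amplitude of order $\sqrt N$ contributes a finite amount to $q$. So $q$ can become small only after the compacton leaves its sites. Define

$$\kappa=\epsilon_*^{-1/2}-\epsilon^{-1/2},\qquad q_0=\left|\frac h{a^2}-\frac12\right|\frac{\sum_j(u_j^*)^2}{\epsilon}. \tag{15}$$

**Theorem 3.** *Fix $h$ on either branch, let $D$ be nonresonant, and solve (1) with initial data drawn from $\mu$.*

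(a) *For each $\kappa'\in(0,\kappa)$ there is $c>0$ such that the following holds with probability at least $1-e^{-c\sqrt N}$. Every site of the initial compacton has $A_\ell(T)\ge c\sqrt N$, and $q(T)\ge c$, for all*

$$0<T\le\exp\left(\kappa'\sqrt{N\,|h/a^2-1/2|}\right). \tag{16}$$

(b) *For each $\delta>0$ there is $c>0$ such that, with probability at least $1-e^{-c\sqrt N}$, Eq. (11) holds with one fixed translate of $u^*$ up to time $e^{c\sqrt N}$. Moreover $q(T)\ge q_0-\delta$ up to that time.*

*Proof.* We pass from equilibrium estimates to trajectories by sampling the invariant measure in time, as in [10].

Put $w_\ell=b_\ell^2$. Equation (1) gives $\sum|\dot w_\ell|\le CN^2$. The map $w\mapsto\tilde w=w(1-K/|w|)_+$ is 1-Lipschitz. We have $LM=\sum|\tilde w_\ell|$, and $L^2G$ is a nearest-neighbor quadratic form in $\tilde w$. Therefore $M$ and $G$ are Lipschitz in time with constant $CN^3$.

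Let $\mathcal C$ be closed, with $\inf_{\mathcal C}I-\min I>\kappa'$. By compactness of sublevel sets, a small closed neighborhood $\mathcal C'$ of $\mathcal C$ satisfies the same strict inequality. If $(M,G)$ visits $\mathcal C$ before time $e^{\kappa'L}$, it lies in $\mathcal C'$ at the preceding multiple of $N^{-4}$. By invariance and Proposition 2(ii), this has probability at most

$$(1+N^4e^{\kappa'L})\;\mu\big[(M,G)\in\mathcal C'\big]\le e^{-cL}. \tag{17}$$

For (a), choose $M_1$ with $\epsilon^{-1/2}+\kappa'<M_1<\epsilon_*^{-1/2}$. Then choose $\delta>0$ with $(1-\delta)/M_1^2>\epsilon_*$. Apply (17) to

$$\mathcal C=\{M\ge M_1\}\cup\{G\le1-\delta\},$$

on which $I\ge M_1$. Outside $\mathcal C$,

$$M\ge\sqrt{\frac{1-\delta}\epsilon},\qquad Q(x/M)\ge\frac{1-\delta}{M_1^2}>\epsilon_* .$$

Thus $x(t)/M(t)$ is a continuous path of profiles. By Theorem 1 it starts near a translate of $u^*$. Proposition 1(iii) gives $A_\ell(t)\ge cL$ on the support of that translate. Keeping one such site in (14), and using $L^2/N=|h-1/2|$, bounds $q$ from below.

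For (b), let $\mathcal C$ be the complement of a small open neighborhood of $(\epsilon^{-1/2},1)$, and apply (17) with a small exponent. Then (11) holds at every time considered, with any prescribed tolerance. Small balls around different translates are disjoint, so by continuity the translate cannot change. Keeping its sites in (14) gives the bound on $q$. ∎

On the upper branch, $q_0=4h/a^2-2$ for $D<1$, and $q_0=(4h/a^2-2)/(1+D)$ for $D>1$. At resonant couplings the proof of (b) still shows that (11) persists, but the maximizer $u$ may change with time.

### D. Excursion times

In [7,14], weak nonergodicity is identified by a divergent mean of the times $\tau_+$ that $A_\ell$ spends above $a$. We compute this mean by a level-crossing argument of Rice type [15], pooling the thresholds in a narrow interval $\mathcal J=[a-\delta,a+\delta]$.

Let $\langle\tau_+\rangle_\delta$ be the total time spent above threshold divided by the number of upward crossings. Numerator and denominator are each summed over sites, integrated over thresholds in $\mathcal J$, and averaged over $\mu$.

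**Theorem 4.** *For fixed $h$ on either branch, including resonant $D$,*

$$\lim_{\delta\to0}\lim_{N\to\infty}\langle\tau_+\rangle_\delta=\frac1{Da}. \tag{18}$$

*Proof.* The number of crossings, integrated over thresholds in $\mathcal J$, equals $\int|\dot A_\ell|\,\mathbf 1_{\mathcal J}(A_\ell)\,dt$. By stationarity, half of them are upward on average. Hence

$$\langle\tau_+\rangle_\delta=\frac{\sum_\ell\int_{\mathcal J}\mu(A_\ell>z)\,dz}{\frac12\sum_\ell\big\langle|\dot A_\ell|\,\mathbf 1_{\mathcal J}(A_\ell)\big\rangle_\mu},\qquad \dot A_\ell=2DA_\ell\,[A_{\ell-1}\sin\theta_{\ell-1}-A_{\ell+1}\sin\theta_\ell].$$

By Proposition 2(iii), the site-averaged local law converges weakly to the product law $\langle\cdot\rangle_0$. The site-averaged mean of $A$ equals 1 both before and after the limit, so $A$ is uniformly integrable. The integrand in the denominator is almost everywhere continuous and at most $C(A_{\ell-1}+A_{\ell+1})$. We may therefore pass to the limit.

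Under the product law, $A\sin\theta$ has characteristic function $(1+t^2)^{-1/2}$. The bracket in $\dot A_\ell$ then has the Laplace law, whose mean modulus is 1. The ratio tends to

$$\frac{\int_{\mathcal J}e^{-z}\,dz}{D\int_{\mathcal J}z\,e^{-z}\,dz},$$

which gives (18). ∎

The pooled equilibrium distribution therefore cannot have an asymptotic tail $\tau_+^{-\gamma}$ with $\gamma\le2$, although it may follow such a law over a finite range. The mean misses the long excursions of Theorem 3 because they involve only finitely many of the $N$ sites.

## IV. Discussion

The phase diagram of [14] places an ergodic non-Gibbs region next to the infinite-temperature line, and for $D=2$ extends it to low energies. For equilibrium data, Theorem 2 shows that the uncondensed part of the non-Gibbs region has width of order $a^2N^{-1/3}$. At every fixed point off the line and every nonresonant $D$, Theorem 3 shows that the time needed for $q$ to decay grows faster than any power of $N$. Both couplings in that diagram, $D=0.25$ and $D=2$, are nonresonant.

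This does not exclude ergodicity at fixed $N$ and infinite time. Nor does it describe the transient from the specially prepared states of [14]. If the flow is ergodic, however, almost every trajectory spends all but a fraction $e^{-c\sqrt N}$ of its time in states covered by Theorems 1 and 3.

Our error terms are not controlled at $N=1000$, so the following evaluation of (12) and (15) at $a=0.25$ is only indicative.

- For $D=0.25$, $y_c\approx1.02$ puts the onset at $h\approx0.038$. In [14], localized structures first appear in $p(A)$ between $h=0.03125$ and $h=0.05$.
- For $D=2$, the two branches give an uncondensed strip $0.002\lesssim h\lesssim0.054$. It contains both runs with rapidly decaying $p(A)$, at $h=0.02$ and $0.03125$. It excludes $h=0.1$, where a secondary peak was seen.
- On the upper branch, $\kappa\approx0.53$ at $D=0.25$, but $\kappa\approx0.057$ at $D=2$. For $D=2$, the exponent $\kappa L$ is about 1.9 at $h=0.1$, a run classed as ergodic. It is about 7.1 at $h=1$, a run classed as weakly nonergodic.

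The last comparison suggests that the run at $D=2$, $h=0.1$ contains a condensate that can still move easily between neighboring sites.

## V. Conclusions & Future Challenges

Outside its Gibbs region, the toy model in equilibrium consists of an infinite-temperature background and one extremal compacton. We obtained the entropy through order $\sqrt N$, the shape and norm of the compacton, the threshold at which it appears, and a stretched-exponential lower bound on its pinning time.

Three questions remain open. First, $\kappa$ is the exact barrier of the variational problem, but we have no matching upper bound on the pinning time, and adiabatic invariants may make that time longer. Second, at resonant couplings the barrier vanishes at order $\sqrt N$. Lower-order terms must then decide which maximizer is selected and whether it moves. Third, the time needed to form the condensate from homogeneous data lies beyond the equilibrium estimates used here.

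## Appendix A: Proof of Proposition 1

### Upper branch

For $0\le D<1$,

$$4Q=(1-D)\sum u_\ell^2+D\Big[\sum u_\ell^2+2\sum u_\ell u_{\ell+1}\Big]\le(1-D)\max_\ell u_\ell+D .$$

This proves (i). It also shows that $Q>\epsilon_*$ forces some $u_\ell>1/2$. That site cannot change along a continuous path, which gives the lower bound in (iii).

For $D\ge1$, let $P$ and $P'=1-P$ be the norms on the even and odd sites. Then

$$4Q\le P^2+P'^2+2DPP'=1+2(D-1)PP' .$$

Equality holds exactly when the support lies within two adjacent sites. This proves (i), with the family $(P,1-P)$ at $D=1$.

Now let $D>1$ and $Q>\epsilon_*$. The same bound gives $PP'>(D-1)/(4D-3)$. If no even site held more than $P/2$, we would have

$$4Q\le\tfrac12P^2+P'^2+2DPP'\le\frac{2D^2-1}{4D-3}=4\epsilon_* .$$

The same applies to the odd sites. So one site of each parity holds more than half the norm of its sublattice. These two sites cannot change along a continuous path, which gives the lower bound in (iii). Finally, $\epsilon-\epsilon_*=(D-1)/[8(4D-3)]>0$.

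### Lower branch: stationary profiles

We work on a long open chain or a long ring. The original chain embeds in either by adding empty sites. Call a profile *stationary* if it satisfies the first-order conditions for a maximum of $Q$:

$$D(u_{j-1}+u_{j+1})-u_j\ \begin{cases}=\lambda,&u_j>0,\\ \le\lambda,&u_j=0,\end{cases}\qquad\lambda=4Q(u). \tag{A1}$$

Only $\lambda>0$ matters. The support consists of blocks of consecutive sites, with $m$ sites in total. Summing (A1) over the support gives

$$\lambda m=2D-1-D\sum_{\rm blocks}(u_{\rm first}+u_{\rm last})\le2D-1, \tag{A2}$$

where the sum is empty for a fully occupied ring.

Unless the lattice is fully occupied, each block has an empty neighboring site. After a shift and possibly a reflection, this site is $0$ and the block is $\{1,\dots,n-1\}$. The solutions of the recurrence with $u_0=0$ are

$$u_j=\frac\lambda{2D-1}\left[1-\frac{\cos(kj+\psi)}{\cos\psi}\right],\qquad|\psi|<\frac\pi2 . \tag{A3}$$

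Three conditions restrict $\psi$ and $n$:

- $u_1>0$ means $\psi>-k/2$.
- The inequality at site $0$ implies $Du_1\le\lambda$. This says that (A3) is nonnegative at $j=-1$, so $\psi\le k/2$.
- $u_n=0$ requires $kn=2\pi r-2\psi$ or $kn=2\pi r$, with an integer $r\ge1$.

In particular, the block has at least $r\nu-2$ sites.

*Noninteger $\nu$.* The case $r=1$ forces $n\in\{n_0,n_0+1\}$ and $\psi=\pi-kn/2$, which gives the profiles $v^{(n)}$. Both are positive on $1\le j\le n-1$, since there $|\psi|<kj+\psi<2\pi-|\psi|$. Both are symmetric and satisfy (A1). Summing (A3) and using unit norm gives

$$\frac{2D-1}\lambda=n+\tan\psi\cot\frac k2=\nu+\left[\frac{\tan\psi}{\tan(k/2)}-\frac{\psi}{k/2}\right].$$

Thus $Q(v^{(n)})=E_n$. The bracket is odd in $\psi$, and negative on $(0,k/2)$ by strict convexity of the tangent. Since $\psi>0$ for $n_0$ and $\psi<0$ for $n_0+1$,

$$E_{n_0}>\frac{2D-1}{4\nu}>E_{n_0+1}\ge\frac{2D-1}{4(n_0+2)} . \tag{A4}$$

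The last inequality follows from (A2) with $m=n_0$ and $Du_{\rm first}=Du_{\rm last}\le\lambda$.

Every other stationary profile has two or more blocks, or a block with $r\ge2$, or full support. In each case $m\ge2n_0-2\ge n_0+2$. By (A2) and (A4), it has $Q\le E_{n_0+1}$. Hence *the translates of $u^*$ are the only stationary profiles with $Q>\epsilon_*$*. This proves (i).

*Integer $\nu\ge5$.* The single blocks with $r=1$ form the family

$$u_j=\frac1\nu\left[1-\frac{\cos(kj+\psi)}{\cos\psi}\right],\qquad 1\le j\le\nu-1,\quad|\psi|\le\frac k2 .$$

All have $Q=(2D-1)/(4\nu)=E_\nu$. Every other stationary profile has $m\ge2\nu-4>\nu$, and so has smaller $Q$ by (A2). This completes (i).

### Lower branch: the barrier

Let $\nu$ be a noninteger, work on the ring, and put $U=\{u:Q(u)>\epsilon_*\}$. We first show that each connected component of $U$ contains exactly one translate of $u^*$.

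Let $\Phi(u)$ be the Euclidean projection of $u+d\,\nabla Q(u)$ onto the simplex of profiles, for a small fixed $d>0$. This map is continuous, and its fixed points are the stationary profiles. The projection property gives $\nabla Q\cdot(\Phi(u)-u)\ge|\Phi(u)-u|^2/d$. Therefore

$$Q\big(u+t[\Phi(u)-u]\big)\ge Q(u)+\frac t{2d}|\Phi(u)-u|^2,\qquad0\le t\le1 .$$

The iterates of any $u\in U$ stay in its component, and their steps tend to zero. They accumulate only at stationary points in $U$, which form a finite set. So they converge to one translate of $u^*$.

Each translate is a strict maximum and attracts a neighborhood of itself. The basins of attraction are thus open and partition $U$, which proves the claim.

Suppose a profile in the component of $u^*$ vanished at a site $\ell$ with $u^*_\ell>0$. Run the same iteration within the face $\{u_\ell=0\}$, which is the simplex of a long open chain. It leads inside $U$ to a translate that avoids $\ell$, contradicting the claim.

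Finally, deleting $u_\ell$ and renormalizing moves a profile along a segment of $\ell^1$ length $2u_\ell$. The function $Q$ is Lipschitz in $\ell^1$, uniformly in the lattice size. If $Q(u)\ge\epsilon_*+\eta$ and $u_\ell$ were below a small multiple of $\eta$, this segment would stay in $U$ and reach the forbidden face. This proves the lower bound in (iii).

### Optimality of $\epsilon_*$

In the three cases of the table, take $v=(\frac12,\frac12)$, $v\propto(D-1,2D-1,D-1)$ and $v=v^{(n_0+1)}$, respectively. Each has $Q(v)=\epsilon_*$ and is a critical point of $Q$ within its own face of the simplex. That face contains two neighboring translates of $u^*$. On the segment from $v$ to either one, the quadratic function $Q$ equals $\epsilon_*+(\epsilon-\epsilon_*)t^2$. These two segments form the required path.

### Stability

We use concentration compactness [16]. Take profiles $u^{(i)}$ on $\mathbb Z$ with $Q(u^{(i)})\to\epsilon$. Since $Q(u)\le C\max_\ell u_\ell$, a translated subsequence converges pointwise to some $v$ of norm $p>0$.

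Split each profile at distance $R$ from the origin, and let $i\to\infty$ and then $R\to\infty$. The two cut bonds become negligible, so $\epsilon\le\epsilon[p^2+(1-p)^2]$. Hence $p=1$, the convergence holds in $\ell^1$, and $Q(v)=\epsilon$.

On its support, $v$ satisfies $sv_j+D(v_{j-1}+v_{j+1})=4\epsilon>0$. The support is therefore finite, and $v$ is one of the maximizers in (i). This proves (ii). ∎

## Appendix B: Proof of Proposition 2

Let $Y_\ell$ be independent unit exponentials, let $S=\sum Y_\ell$, and let the $\theta_\ell$ be independent and uniform. Denote their law by $\mathbb P$. Then $A=NY/S$ is uniform on the simplex $\sum A_\ell=N$ and independent of $S$.

For an event $F$, put $\omega(F)=\mathbb E[\mathbf 1_F\,\delta(H(A,\theta)-hN)]$, and let $\omega_{\rm tot}$ be the total mass. Then

$$\mu(F)=\frac{\omega(F)}{\omega_{\rm tot}},\qquad\Omega_N=\frac{\pi^NN^{N-1}}{(N-1)!}\,\omega_{\rm tot}. \tag{B1}$$

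We use the centered energy

$$W(Y)=H(Y,\theta)-S+\frac N2=\sum_\ell\Big(\frac{Y_\ell^2}4-Y_\ell+\frac12\Big)-\frac D2\sum_\ell Y_\ell Y_{\ell+1}\cos\theta_\ell .$$

Its terms have mean zero and are uncorrelated. Site terms have variance $1/4$ and bond terms have variance $D^2/2$, which add up to $\sigma^2$.

### Step 1: independent amplitudes

In this step $x,M,G$ are formed from $Y$. Let $\bar Y_\ell=\min(Y_\ell,K)$ and $B=sW(\bar Y)/L^2$. Since $Y=\bar Y+Lx$ and $H$ is quadratic in the amplitudes,

$$sW(Y)/L^2=B+G+O(KM/L). \tag{B2}$$

We use the following bound [17, Ch. 9]. Suppose $N$ random variables are bounded by $\Lambda$ and have a dependency graph of maximal degree $\Delta$. Then the $j$th cumulant of their sum has modulus at most $N[2(\Delta+1)]^{j-1}j^{j-2}\Lambda^j$.

Grouping site $\ell$ with bond $\ell$, this applies to $W(\bar Y)$ with $\Delta=2$ and $\Lambda=CK^2$. The mean of $W(\bar Y)$ is $o(1)$ and its variance is $N(\sigma^2+o(1))$. For fixed real $\zeta$, the cumulant series of $\ln\mathbb Ee^{\zeta LB}$ converges because $K^2/L\to0$. Its terms with $j\ge3$ sum to $O(NK^6/L^3)=o(L)$. Hence

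$$\frac1L\ln\mathbb E\,e^{\zeta LB}\to\frac{\sigma^2\zeta^2}{2\rho}. \tag{B3}$$

Let $n_K$ count the sites with $Y_\ell>K$. Given $\bar Y$ and $\theta$, the variable $LM$ is a sum of $n_K$ independent unit exponentials. The conditional mean of $e^{\alpha LM}$ is thus $(1-\alpha)^{-n_K}$ for $\alpha<1$. Also, for every fixed $z>0$,

$$\mathbb Ez^{n_K}=[1+(z-1)e^{-K}]^N\to1 .$$

Hölder's inequality, with exponent close to 1 on $e^{\zeta LB}$, now gives

$$\limsup\frac1L\ln\mathbb E\,e^{L(\alpha M+\zeta B)}\le\frac{\sigma^2\zeta^2}{2\rho},\qquad\alpha<1 .$$

By the standard Chernoff argument [18], $(M,B)$ obeys the large-deviation upper bound on closed sets, at speed $L$, with rate

$$M+\rho B^2/(2\sigma^2). \tag{B4}$$

### Step 2: upper bounds on the exact energy surface

Put $c_\ell=DA_\ell A_{\ell+1}/2$. Given the amplitudes, $c_\ell\cos\theta_\ell$ has the Bessel function $J_0(c_\ell t)$ as its characteristic function. Since $\int|J_0|^3<\infty$, Fourier inversion and Hölder's inequality bound the density of a sum of three such terms by

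$$C(c_ic_jc_l)^{-1/3}. \tag{B5}$$

This holds at every energy, because the integral over the regular part of a level set is lower semicontinuous in the level.

Call a bond *good* if both its amplitudes lie in $[1,2]$. Concentration of $S$, and Hoeffding's inequality on disjoint bonds, show that fewer than three good bonds occur with probability at most $e^{-cN}$. On that event, use (B5) for bonds 1, 3 and 5. The joint density of $A_1,\dots,A_6$ is at most $Ce^{-(A_1+\dots+A_6)/2}$, so $\mathbb E(c_1c_3c_5)^{-2/3}\le C$. By Cauchy–Schwarz, the event has $\omega$-measure at most $e^{-cN}$.

Otherwise, integrate the delta function over the angles of the first three good bonds. This gives

$$\omega(F)\le C\,\mathbb P(F')+e^{-cN}, \tag{B6}$$

where $F'$ consists of the configurations that can be moved into $F\cap\{H=hN\}$ by changing those three angles. Such a change leaves $M$ and $G$ fixed. It alters $H$ by at most $12D$, and the spatial average of $f$ by $O(1/N)$.

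Since $S$ is independent of $(A,\theta)$, we may also impose $|S-N|\le N^{-2}$ at the cost of a factor $CN^{5/2}$. Then $\|A-Y\|_1\le N^{-2}$. Replacing $A$ by $Y$ changes $H$, $M$, $G$ and the average of $f$ by $o(1)$.

Take $F=\{(M,G)\in\mathcal C\}$. By (B4), the contribution of $M>R$ is at most $e^{-RL+o(L)}$. For $M\le R$, the energy constraint and (B2) give $B+G=1+o(1)$. So $(M,1-B)$ lies within $o(1)$ of $\mathcal C\cap\{M\ge0,\ G\le\epsilon M^2\}$. Applying (B4) to shrinking closed neighborhoods, and letting $R\to\infty$, yields

$$\limsup\frac1L\ln\omega\big[(M,G)\in\mathcal C\big]\le-\inf_{\mathcal C}I . \tag{B7}$$

Next take $F$ to be the deviation event in (iii). Split the average of $f(Y,\theta)$ into finitely many sums of independent terms. Hoeffding's inequality and (B6) give

$$\omega(F)\le e^{-cN}. \tag{B8}$$

### Step 3: a lower bound in an energy window

Fix a small $\eta>0$. We show that

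$$\liminf\frac1L\ln\mathbb P\big[-2\eta L^2\le H(A,\theta)-hN\le-\eta L^2\big]\ge-\min I-O(\eta). \tag{B9}$$

Put $g_\eta=1-3s\eta/2$. If $\rho<\infty$, let $(p,\epsilon p^2)$ be a minimizer of $I$. If $\rho=\infty$, let $p=\sqrt{g_\eta/\epsilon}$.

Place $u^*$ on sites $1,\dots,m$. Require $Y_j\in[pLu_j^*,\,pLu_j^*+1]$ on these sites and $Y_{m+1}\le1$. Require also that the $m-1$ internal angles lie within $1/L$ of their optimal values. These conditions have probability $e^{-pL-O(\ln L)}$, and these sites contribute $\epsilon p^2+o(1)$ to $sW/L^2$.

With probability tending to 1, all the remaining $Y_\ell$ are at most $K$. Conditionally on this they are still independent, and the derivation of (B3) applies to them. We need their contribution to $sW/L^2$ to lie within $\eta/4$ of $g_\eta-\epsilon p^2$. For $\rho<\infty$, the Gärtner–Ellis lower bound [18] gives this event probability at least

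$$\exp\left\{-L\left[\frac{\rho\,(g_\eta-\epsilon p^2)^2}{2\sigma^2}+o(1)\right]\right\}.$$

For $\rho=\infty$ the target is zero, and the probability tends to 1 by Chebyshev's inequality.

To return to $A$, write $S=N(1+\xi)$. Homogeneity gives

$$H(A,\theta)-\frac N2=\frac{W(Y)-N\xi^2/2}{(1+\xi)^2}. \tag{B10}$$

The event $N\xi^2>L^{3/2}$ has probability at most $2e^{-cL^{3/2}}$ and may be discarded. On the remaining event, $(H-hN)/L^2$ is within $\eta/4+o(1)$ of $-3\eta/2$. This proves (B9).

### Step 4: reaching the exact energy

Write $A_N=z$ and $A_\ell=\frac{N-z}{N-1}A'_\ell$ for $\ell<N$. Then $A'$ is uniform on the simplex of $N-1$ sites with norm $N-1$. It is independent of $z$, which has density $(1-1/N)(1-z/N)^{N-2}$. With $H'$ the energy of $A'$,

$$H=\Big(\frac{N-z}{N-1}\Big)^2H'+\frac{z^2}4-\frac D2zA_{N-1}\cos\theta_{N-1}.$$

Restrict to $\cos\theta_{N-1}\le0$ and $-2\eta L^2\le H'-hN\le-\eta L^2$. Step 3 applies to the shorter chain, so this event obeys the bound (B9).

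Since $H'=O(N)$, we have $H=H'+O(1)<hN$ at $z=0$. At $z_1=3\sqrt\eta\,L$,

$$H\ge H'+\tfrac94\eta L^2-O(L)>hN .$$

So $H=hN$ has a root in $(0,z_1)$. By Sard's theorem, the roots are simple for almost every $(A',\theta)$.

On $(0,z_1)$ we have $|\partial_zH|\le CN$, and the density of $z$ is at least $e^{-z_1-O(1)}$. Integrating the delta function over $z$ therefore gives at least $e^{-3\sqrt\eta L}/(CN)$. Combining this with (B9) and letting $\eta\to0$,

$$\liminf\frac1L\ln\omega_{\rm tot}\ge-\min I . \tag{B11}$$

Part (i) follows from (B1), (B11), Stirling's formula and (B7) with $\mathcal C=\mathbb R^2$. Dividing (B7) and (B8) by $\omega_{\rm tot}$ gives (ii) and (iii). ∎

## Appendix C: The standard DNLS chain

Consider the open chain with

$$H=\frac14\sum_\ell A_\ell^2-J\sum_\ell\sqrt{A_\ell A_{\ell+1}}\cos\theta_\ell,\qquad\theta_\ell=\phi_{\ell+1}-\phi_\ell ,$$

and fix $J>0$, $a=1$ and $h>1/2$.

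**Corollary.** *Let $0<\chi<\sqrt2-1$. For microcanonical initial data, with probability at least $1-e^{-c\sqrt N}$, the site of largest amplitude does not change under the Hamiltonian flow before time $\exp[\chi\sqrt{N(4h-2)}]$.*

The energy density of [8] is $4h$ in our units. So this is the exponent of their lower bound, now for the deterministic dynamics with hopping.

*Proof.* Set $G=\frac14\sum x_\ell^2$, and use the upper branch of Appendix A with $D=0$, where $\epsilon=1/4$ and $\epsilon_*=1/8$. Appendix B applies with $\rho=\infty$ after the following changes.

1. The bond terms remain centered and uncorrelated, and are $O(K)$ after truncation. Equation (B2) holds because
$$0\le\sqrt{Y_\ell Y_{\ell+1}}-\sqrt{\bar Y_\ell\bar Y_{\ell+1}}\le L(x_\ell+x_{\ell+1})/2 .$$
2. In Step 2, take $c_\ell=J\sqrt{A_\ell A_{\ell+1}}$. Changing the angles of three good bonds alters $H$ by at most $12J$.
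3. The hopping energy is at most $JS$ in modulus. Hence (B10) acquires an error $O(N|\xi|)=O(N^{1/2}L^{3/4})=o(L^2)$.
4. In Step 4, let $z$ run over $[1,z_1]$, where $|\partial_zH|\le CN$. The quartic and hopping parts of $H'$ are each $O(N)$, so rescaling changes them by $O(L)$. The last bond has nonnegative energy, which is $O(\sqrt N)$ at $z=1$. Both endpoint inequalities therefore remain valid.

Since $\sum|\dot A_\ell|\le CN$, the sampling bound (17) holds as well. The proof of Theorem 3(a) keeps $x_\ell/M>1/2$ at one fixed site up to time $e^{\kappa'L}$, for any $\kappa'<\sqrt8-2$. Finally, $2L=\sqrt{N(4h-2)}$. ∎
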